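# All Yang-Mills-Higgs Solitons in (2+1) anti-de Sitter Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogomolny Yang-Mills-Higgs equations in (2+1) anti-de Sitter space continue through conformal infinity to a three-sphere. For gauge group $SU(N)$ we determine every smooth solution on this sphere whose Higgs field vanishes at infinity. Each one is rational and is given by a single matrix formula, which contains the known rational solitons with simple, double and conjugate poles. The framed $n$-solitons form a connected manifold of dimension $4Nn$, homeomorphic to the moduli space of framed instantons of charge $n$. We also evaluate the spacetime integral of $-\mathrm{tr}\,\Phi^2$ and obtain a sharp bound for it in terms of $n$.

## I. Introduction

Instantons on $\mathbb R^4$ are known completely, in the sense that one algebraic construction produces all of them [1,2,3]. Hyperbolic monopoles are a reduction of the same equations, and Ward [4] observed that their Lorentzian counterpart is an integrable system in (2+1) anti-de Sitter space. Its solitons have so far been found one family at a time. Our purpose is to find them all.

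The fields are an $su(N)$ gauge potential $A$, with curvature $F$, and an $su(N)$ Higgs field $\Phi$, where $N\ge2$. They satisfy
$$D\Phi=*F. \tag{1}$$
On $\mathbb R^4$ put
$$x=(x_0,x_1,x_2,x_3)=(U+X,\;Y-V,\;Y+V,\;U-X),$$
$$q(x)=x_0x_3-x_1x_2=U^2+V^2-X^2-Y^2. \tag{2}$$
Anti-de Sitter space is the universal cover of the hyperboloid $\mathcal H=\{q=1\}$, and we work on $\mathcal H$ itself. The sphere $S^3$ of rays in $\mathbb R^4$ consists of $\mathcal H$, a second copy $\mathcal H'=\{q=-1\}$, and their common infinity, the torus $\mathcal I=\{q=0\}$. Both copies carry the metric $-q(dx)/q(x)$. Where $x_0\neq0$ we use the coordinates
$$u=x_1/x_0,\qquad v=x_2/x_0,\qquad s=q/x_0^2. \tag{3}$$
On $\mathcal H$ these are the Poincaré coordinates, with $s=r^2$ and time $(u-v)/2$. The metric becomes $du\,dv/s+(ds)^2/4s^2$, and on both sides of $\mathcal I$ equation (1) reads
$$D_u\Phi=2sF_{us},\qquad D_v\Phi=-2sF_{vs},\qquad D_s\Phi=-F_{uv}. \tag{4}$$

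By a **soliton** we mean a $C^\infty$ pair $(A,\Phi)$ on $S^3$ which solves (1) on $\mathcal H\cup\mathcal H'$ and has $\Phi=0$ on $\mathcal I$. No analyticity and no ansatz are assumed. A **framed** soliton is a class of solitons modulo gauge transformations equal to $1$ at the point $x_\infty=(0,0,0,1)$.

The minitwistor space is $Q=\mathbb{CP}^1\times\mathbb{CP}^1$, with points $z=(\lambda,\omega)$ and real torus $Q_{\mathbb R}$. A point $x$ corresponds to the conic
$$L_x:\quad x_0\lambda\omega-x_2\lambda-x_1\omega+x_3=0, \tag{5}$$
which is a pair of real lines when $x\in\mathcal I$. For $x_\infty$ it is $L_\infty=\{\lambda=\infty\}\cup\{\omega=\infty\}$. With $\alpha=\lambda-u$ and $\beta=\omega-v$, equation (5) is $\alpha\beta=-s$. Writing $\Phi=2s\phi$, the Lax pair of [4] is $(\delta_i+a_i)\Psi=0$, where
$$\begin{aligned}\delta_1&=\partial_u+\beta\partial_s, & a_1&=A_u+\beta(A_s+\phi),\\ \delta_2&=\partial_v+\alpha\partial_s, & a_2&=A_v+\alpha(A_s-\phi).\end{aligned} \tag{6}$$
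On $\alpha\beta=-s$ the commutator of the two operators is
$$(F_{uv}+D_s\Phi)+\alpha(F_{us}-D_u\phi)-\beta(F_{vs}+D_v\phi). \tag{7}$$

Ward [4] associated $SU(2)$ solitons with bundles on $Q$ having $c_2=2n$, and described the five-parameter family with $n=1$. Zhou [5] produced solutions by Darboux transformations. Ioannidou [6] constructed families in which $\Psi$ has simple poles, one double pole, or a conjugate pair of poles, and asked how higher poles fit into the twistor picture. Further examples are in Hickin's thesis [7]. To our knowledge, neither a completeness theorem nor the global structure of the moduli space for general $n$ has been obtained.

In flat spacetime, Anand [8] described solitons by bundles and monads under a trivial monodromy hypothesis, and Dai and Terng [9] constructed all solitons for which $\Psi$ is rational in $\lambda$. In our setting both properties will follow from smoothness. We borrow the use of real null planes and of positivity from Mason's correspondence for anti-self-dual fields on $S^2\times S^2$ [10], and we use Donaldson's description of framed bundles [3].

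To state the result, let $\Gamma$ be an invertible Hermitian $k\times k$ matrix and write $M^\sharp=\Gamma^{-1}M^\dagger\Gamma$. Let $B,C$ be $k\times k$ matrices, let $J$ be $N\times k$, and set $I=i\Gamma^{-1}J^\dagger$. Call $(\Gamma,B,C,J)$ **admissible** if
$$B^\sharp=B,\qquad C^\sharp=C,\qquad [B,C]+IJ=0, \tag{8}$$
and no nonzero subspace of $\ker J$ is invariant under both $B$ and $C$. Define
$$\Delta_x=x_0CB-x_2B-x_1C+x_3,\qquad \tau(x)=\det\Delta_x, \tag{9}$$
$$\begin{aligned}\Phi&=q(x)\,J(\Delta_x^\sharp)^{-1}\Delta_x^{-1}I,\\ A&=J(\Delta_x^\sharp)^{-1}\Big[\tfrac12(x_0dx_3-x_3dx_0+x_1dx_2-x_2dx_1)-(x_0dx_2-x_2dx_0)B\Big]\Delta_x^{-1}I.\end{aligned} \tag{10}$$

**Theorem.**

*(a) Admissible data have even size $k=2n$, and (10) is always a soliton. We call it an $n$-soliton.*

*(b) Every framed soliton is represented by (10), with admissible data that are unique up to a change of basis in $\mathbb C^k$.*

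*(c) The space of framed $n$-solitons, with the quotient $C^\infty$ topology, is homeomorphic to the moduli space of framed $SU(N)$ instantons of charge $n$. It is a connected manifold of dimension $4Nn$.*

*(d) The polynomial $\tau$ is positive for $x\ne0$, and on the hyperboloids $q=\pm1$*
$$-\mathrm{tr}\,\Phi^2=\tfrac12\Box\log\tau-2n. \tag{11}$$
*If $\Pi_B,\Pi_C$ are the spectral projections of $B,C$ for the upper half-plane, then*
$$-\int_{\mathcal H\cup\mathcal H'}\mathrm{tr}\,\Phi^2\,d\mathrm{vol}=4\pi^2n,\qquad -\int_{\mathcal H}\mathrm{tr}\,\Phi^2\,d\mathrm{vol}=4\pi^2\,\mathrm{tr}(\Pi_B\Pi_C). \tag{12}$$
*For $n\ge1$ the values of the second integral fill exactly the open interval $(0,4\pi^2n)$.*

Parts (a) and (d) are proved in Section II, and parts (b) and (c) in Section III. Section IV places the earlier families inside (10).

## II. Construction of Solitons

$\bigcirc$ **Regularity.** Suppose that $Bw=\mu w$ with $\mu$ real. Then $w^\dagger\Gamma[B,C]w=0$, so (8) gives $|Jw|^2=0$ and hence $[B,C]w=0$. The eigenspace is therefore $C$-invariant and lies in $\ker J$, so it is zero. Thus $B$ has no real eigenvalue, and likewise $C$ has none.

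Admissibility is unchanged by $C\to C+f(B)$, where $f$ is a real rational function with no pole on the spectrum of $B$. Hence $C+f(B)$ has no real eigenvalue either. For $x_0\ne0$,
$$\Delta_x=x_0\big(C+s(B-u)^{-1}-v\big)(B-u),$$
which is invertible. For $x_0=0$ we have $\Delta_x=x_3-x_2B-x_1C$. If $x_1\neq0$ this is invertible by the choice $f(B)=x_2B/x_1$, and if $x_1=0$ it is invertible because $B$ has no real eigenvalue. The fields (10) are therefore smooth on all of $S^3$. They are anti-Hermitian, since $(JMI)^\dagger=-JM^\sharp I$.

In the coordinates (3) put $P=B-u$, $R=C-v$, $\Delta=RP+s$ and $G=\Delta^{-1}$. Then
$$\Delta^\sharp=PR+s,\qquad \Delta-\Delta^\sharp=IJ,\qquad PG=G^\sharp P,\qquad GR=RG^\sharp, \tag{13}$$
and (10) becomes
$$A_u=0,\qquad A_s=\phi=\tfrac12JG^\sharp GI,\qquad A_v=-JG^\sharp PGI. \tag{14}$$
For $M=1$ or $M=P$ we have $\mathrm{tr}(JG^\sharp MGI)=\mathrm{tr}\,M(G^\sharp-G)=0$, because $G^\sharp=PGP^{-1}$. So the fields are trace-free. The same conjugacy shows that $\tau$ is real. It has no zeros on $S^3$ and $\tau(x_\infty)=1$, so it is positive.

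$\bigcirc$ **The bundle.** A quadruple $(B,C,I,J)$ with $[B,C]+IJ=0$, not subject to any reality condition, is called *regular* if no nonzero $(B,C)$-invariant subspace lies in $\ker J$ and no proper one contains $\mathrm{im}\,I$. Admissible data are regular, as one sees by taking $\Gamma$-orthogonal complements. A regular quadruple defines a bundle $E=\ker M_2/\mathrm{im}\,M_1$ on $\mathbb C^2$, where
$$M_1=\begin{pmatrix}B-\lambda\\ C-\omega\\ J\end{pmatrix},\qquad M_2=\begin{pmatrix}\omega-C,& B-\lambda,& I\end{pmatrix}.$$
Away from the spectra of $B$ and $C$ respectively, $E$ has the frames
$$Z_1=\begin{pmatrix}0\\ -(B-\lambda)^{-1}I\\ 1\end{pmatrix},\qquad Z_2=\begin{pmatrix}(C-\omega)^{-1}I\\ 0\\ 1\end{pmatrix}.$$
They are related by $Z_1=Z_2S$, with
$$S(\lambda,\omega)=1+J(C-\omega)^{-1}(B-\lambda)^{-1}I,\qquad S^{-1}=1-J(B-\lambda)^{-1}(C-\omega)^{-1}I. \tag{15}$$
Declaring $Z_1$ regular at $\lambda=\infty$ and $Z_2$ regular at $\omega=\infty$ extends $E$ to $Q$. It also gives $E$ a *framing*, that is, a trivialization over $L_\infty$.

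We use the following known result [3,11], in its form for $Q$ [2]. This construction is a bijection from $GL_k(\mathbb C)$-orbits of regular quadruples to isomorphism classes of framed rank $N$ holomorphic bundles on $Q$ with $c_2=k$. The action is free. The quotient $\mathcal N_k$ is a complex manifold of dimension $2Nk$, and is the moduli space of framed $SU(N)$ instantons of charge $k$. It is connected (see, for example, [12]).

$\bigcirc$ **The field equations.** Put $y=GI$ and
$$Z=\begin{pmatrix}Py\\ -\beta y\\ 1\end{pmatrix}.$$
On $L_x$ we have $M_2Z=I-\Delta y=0$. Modulo $\mathrm{im}\,M_1$,
$$Z=Z_1\big(1+J(\lambda-B)^{-1}Py\big)=Z_2\big(1+\beta J(C-\omega)^{-1}y\big). \tag{16}$$
So the columns of $Z$ are holomorphic sections of $E$ along $L_x$, and they agree with the framing at $(\infty,v)$. Since $\det E$ is trivial, they form a frame along the whole conic.

We claim that on $\alpha\beta=-s$,
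$$\delta_iZ=Za_i+M_1w_i,\qquad w_1=-\beta G^\sharp y,\quad w_2=G^\sharp Py. \tag{17}$$
The third component says that $a_i=-Jw_i$, which is (14). It follows that $ya_i=(G\Delta^\sharp-1)w_i$. The first two components on the right of (17) are then
$$PG\Delta^\sharp w_i-\alpha w_i,\qquad Rw_i-\beta G\Delta^\sharp w_i.$$
By (13) these equal
$$\begin{aligned}&-y+PG(R-\beta)y, &&-\beta G(R-\beta)y &&(i=1),\\ &PG(P-\alpha)y, &&y-\beta G(P-\alpha)y &&(i=2).\end{aligned}$$
They agree with the left side, because $\delta_1y=G(R-\beta)y$ and $\delta_2y=G(P-\alpha)y$.

The frame $Z_1$ does not depend on $x$. Writing $Z_1=Z\Psi$, we conclude from (16) and (17) that
$$\Psi=1-J\big(C-v+s(B-u)^{-1}\big)^{-1}(\lambda-B)^{-1}I \tag{18}$$
is an invertible solution of the Lax pair. Hence (7) vanishes for all real $\alpha,\beta$ with $\alpha\beta=-s$, and (4) follows. Formula (18) has the same shape as Wilson's Calogero-Moser wave function [13].

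$\bigcirc$ **Solution of the matrix equations.** The generalized eigenspaces of $B$ for $\mu$ and $\mu'$ are $\Gamma$-orthogonal unless $\mu'=\bar\mu$. The spectral subspaces for the two half-planes are therefore isotropic and dual to each other. So $k=2n$, which completes (a). In a suitable basis
$$\Gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad B=\begin{pmatrix}b&0\\0&b^\dagger\end{pmatrix},\quad C=\begin{pmatrix}c&-K_1\\K_2&c^\dagger\end{pmatrix},\quad J=(j,\ i\iota^\dagger), \tag{19}$$
where $K_1,K_2$ are Hermitian and the spectrum of $b$ lies in the upper half-plane. The remaining freedom in the basis is $GL_n(\mathbb C)$. Equation (8) splits into
$$[b,c]+\iota j=0,\qquad bK_1-K_1b^\dagger=i\iota\iota^\dagger,\qquad b^\dagger K_2-K_2b=-ij^\dagger j.$$
The last two equations have the unique solutions
$$K_1=\int_0^\infty e^{itb}\iota\iota^\dagger e^{-itb^\dagger}dt,\qquad K_2=\int_0^\infty e^{-itb^\dagger}j^\dagger j\,e^{itb}\,dt. \tag{20}$$

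A $B$-invariant subspace is a sum $W_+\oplus W_-$ of its parts in the two blocks. If it lies in $\ker J$, then (20) gives $K_2W_+=0$ and $K_1W_-=0$. It is then $C$-invariant exactly when $cW_+\subset W_+$ and $c^\dagger W_-\subset W_-$. Consequently (19) is admissible if and only if $(b,c,\iota,j)$ is regular.

Spectral projections vary continuously, so the classes of admissible data form the open set $\mathcal N_n^+\subset\mathcal N_n$ on which $b$ has its spectrum in the upper half-plane. An open set of this kind also occurs in [2]. The translations $b\to b+it$ identify $\mathcal N_n$ with $\mathcal N_n^0\times\mathbb R$, where $\mathcal N_n^0=\{\mathrm{Im}\,\mathrm{tr}\,b=0\}$. In these terms $\mathcal N_n^+=\{t>t_0\}$, for a continuous function $t_0$ on $\mathcal N_n^0$. The map $t\mapsto\log(t-t_0)$ gives a homeomorphism
$$\mathcal N_n^+\cong\mathcal N_n. \tag{21}$$

$\bigcirc$ **The Higgs density.** From (13) and (14),
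$$\mathrm{tr}\,\Phi^2=s^2\,\mathrm{tr}(G^\sharp-G)^2=2s^2(\mathrm{tr}\,G^2-\mathrm{tr}\,G^\sharp G).$$
Differentiating the determinant gives
$$\partial_s^2\log\det\Delta=-\mathrm{tr}\,G^2,\qquad \partial_u\partial_v\log\det\Delta=\mathrm{tr}(G-GRGP)=s\,\mathrm{tr}\,G^\sharp G.$$
The wave operator is $\Box=4(s\partial_u\partial_v+s^2\partial_s^2)$, and on $q=\pm1$ we have $\tau=|s|^{-n}\det\Delta$. Since $\Box\log|s|=-4$, equation (11) follows. It is an analogue of Osborn's instanton formula [14]. A related formula for simple poles in split signature is given in [15].

To integrate (11), parametrize the unit sphere by
$$U+iV=\sqrt{(1+\epsilon)/2}\;e^{i\theta_1},\qquad X+iY=\sqrt{(1-\epsilon)/2}\;e^{i\theta_2},$$
so that $\mathcal H$ is the region $\epsilon>0$. The volume element is $d\epsilon\,d\theta_1d\theta_2/4\epsilon^2$, and the radial part of $\Box$ is $4\epsilon^2\partial_\epsilon(1-\epsilon^2)\partial_\epsilon$. Let $\nu(\epsilon)$ be the angular mean of $\log\tau$ on the unit sphere. On the hyperboloids the mean is $\nu-n\log|\epsilon|$. By (11), the mean of $-\mathrm{tr}\,\Phi^2$ is therefore $2\epsilon^2\big[((1-\epsilon^2)\nu')'+n\big]$. As $(1-\epsilon^2)\nu'$ vanishes at $\epsilon=\pm1$,
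$$-\int_{\mathcal H}\mathrm{tr}\,\Phi^2=2\pi^2\big(n-\nu'(0)\big),\qquad -\int_{\mathcal H'}\mathrm{tr}\,\Phi^2=2\pi^2\big(n+\nu'(0)\big).$$

At $\epsilon=0$ we have $\partial_\epsilon x=\frac12(x_3,-x_2,-x_1,x_0)$, so
$$\partial_\epsilon\log\tau=\tfrac12\,\mathrm{tr}\big[(C-v)^{-1}(1+vC)\,(1+uB)(B-u)^{-1}\big].$$
Here $u=\tan\frac12(\theta_2-\theta_1)$ and $v=\tan\frac12(\theta_2+\theta_1)$. The angular mean is thus taken with the measure $du\,dv/[\pi^2(1+u^2)(1+v^2)]$. By residues, the mean of $(1+u\mu)/(\mu-u)$ is $-i\,\mathrm{sgn}\,\mathrm{Im}\,\mu$. Both $\Pi_B$ and $\Pi_C$ have rank $n$, and hence
$$\nu'(0)=-\tfrac12\mathrm{tr}\big[(2\Pi_C-1)(2\Pi_B-1)\big]=n-2\,\mathrm{tr}(\Pi_B\Pi_C).$$
This proves (12).

For $n\geq1$ the field $\Phi$ is analytic and not identically zero, so each half of $S^3$ contributes a positive amount. To see that the resulting bounds are sharp, take $b=\mathrm{diag}(i,2i,\dots,ni)$ and $c=\pm i$. Let every entry in the first column of $\iota$ and in the second row of $j$ equal $\eta\ne0$, and let all other entries vanish. This quadruple is regular. As $\eta\to0$ we have $K_1,K_2\to0$, so $\mathrm{tr}(\Pi_B\Pi_C)$ tends to $n$ or to $0$ according to the sign. Since $\mathcal N_n^+$ is connected, every intermediate value occurs. This completes (d).

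## III. Completeness of the Construction

Now let $(A,\Phi)$ be an arbitrary soliton, regarded as a scale-invariant pair on $\mathbb R^4\setminus0$. The group $SL(2,\mathbb R)\times SL(2,\mathbb R)$ acts by Möbius maps on $(\lambda,\omega)$ and linearly on the coefficients of (5). It preserves $q$ and equation (1), and it is transitive on $\mathcal H$ and on $\mathcal H'$. It moves any pair $(x,z)$ to one with $x_0>0$ and $z$ finite, so local statements can be checked in the coordinates (3).

$\bigcirc$ **Parallel transport.** For $z\in Q$ let $\Lambda_z\subset\mathbb C^4$ be the hyperplane of all $x$ satisfying (5), and let $\Sigma_z=\Lambda_z\cap S^3$. For real $z$ this is a great two-sphere. Over $Q\setminus Q_{\mathbb R}$ the $\Sigma_z$ are great circles, and they form a smooth circle bundle.

On $\Lambda_z$ we have $q=-p_1p_2$, where $p_1=x_0\lambda-x_1$ and $p_2=x_0\omega-x_2$. Invariantly, $p_1$ and $p_2$ vanish on the conics containing one or the other line through $z$. They are thus defined for every $z$, up to reciprocal constant factors. It follows that
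$$\mathcal A_z=A+\frac{\Phi}{2q}(p_1dp_2-p_2dp_1) \tag{22}$$
is well defined on vectors in $\Lambda_z$ and is equivariant under the group. It is smooth because $\Phi$ vanishes on $\mathcal I$. In coordinates, $\mathcal A_z=a_1du+a_2dv$.

Consider a smooth family of points $\sigma\in\Sigma_z$ depending on some complex and some real parameters. Suppose that $z$ is holomorphic in the complex parameters and independent of the real ones. Let $\partial$ be an antiholomorphic derivative or a derivative in a real parameter. Then $\partial\sigma\in\Lambda_z$, and we can set
$$\nabla_\partial=\partial+\mathcal A_z(\partial\sigma). \tag{23}$$
*These operators commute.* Indeed, $\partial\lambda=\partial\omega=0$ and $\partial s=\beta\,\partial u+\alpha\,\partial v$, so $\partial a_i=(\delta_1a_i)\partial u+(\delta_2a_i)\partial v$. Hence $[\nabla_\partial,\nabla_{\partial'}]$ equals the vanishing expression (7) multiplied by $\partial u\,\partial'v-\partial'u\,\partial v$.

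$\bigcirc$ **Triviality of the holonomy.** For real $z$, the connection $\mathcal A_z$ is flat on the two-sphere $\Sigma_z$, so it has no holonomy.

Suppose next that neither $\lambda$ nor $\omega$ is real, and let $x\in\Sigma_z$. Then $q(x)\ne0$, so we may assume $x=(1,0,0,s)$ with $s=\pm1$. The conic $L_x$ is $\omega=-s/\lambda$. For every $\lambda\in\mathbb C\setminus0$ the loop
$$\sigma(\lambda,t)=x\cos t+(0,\,-s|\lambda|^2,\,1,\,2\,\mathrm{Re}\,\lambda)\sin t,\qquad 0\le t\le2\pi,$$
runs once around a great circle in $\Sigma_{(\lambda,-s/\lambda)}$. The operators $\nabla_{\bar\lambda}$ and $\nabla_t$ commute, and $\nabla_{\bar\lambda}=\partial_{\bar\lambda}$ at $t=0$ and $t=2\pi$. So the holonomy of this loop is holomorphic in $\lambda$. It equals $1$ for real $\lambda$, and therefore for all $\lambda$. The case where exactly one of $\lambda,\omega$ is real follows by continuity.

Thus, for every $z$, the transport $T_z(x',x)$ from $x$ to $x'$ within $\Sigma_z$ is independent of the path. It is jointly continuous in $(z,x,x')$, because any sequence of shortest great circle arcs has a convergent subsequence.

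$\bigcirc$ **A holomorphic bundle on all of $Q$.** Let $E_z$ be the $N$-dimensional space of $\mathcal A_z$-parallel sections on $\Sigma_z$. The formula
$$u=\mathrm{Re}\,\lambda,\qquad v=\mathrm{Re}\,\omega,\qquad s=\mathrm{Im}\,\lambda\;\mathrm{Im}\,\omega$$
selects a point $\sigma(z)\in\Sigma_z$ smoothly on the whole of $\mathbb C^2$, including the real points. Its transforms under the group give such selections near every point of $Q$. Evaluation at $\sigma(z)$ identifies $E_z$ with $\mathbb C^N$. The operators (23) then form an integrable $\bar\partial$-operator, which has local holomorphic frames [16].

Two selections $\sigma,\sigma'$ give the same holomorphic structure. Away from $Q_{\mathbb R}$ they can be joined locally by a family with one real parameter. The commutation of (23) then shows that $T_z(\sigma'(z),\sigma(z))$ is holomorphic there. Near a real point, this transport is represented in holomorphic frames by a continuous matrix which is holomorphic off the hyperplane $\mathrm{Im}\,\lambda=0$. By Morera's theorem it is holomorphic. Hence $E$ is a holomorphic bundle on $Q$.

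The same comparison applies on each component of a conic $L_x$, whose real points form a circle. There we may take the constant selection $\sigma'=x$, for which (23) is the ordinary $\bar\partial$-operator. So *evaluation at $x$ is a holomorphic trivialization of $E$ over $L_x$*. Taking $x=x_\infty$ gives $E$ a framing.

We also have $\Sigma_{\bar z}=\Sigma_z$, and $\mathcal A_{\bar z}(\bar\xi)=-\mathcal A_z(\xi)^\dagger$ for $\xi\in\Lambda_z$. For $e\in E_z$ and $e'\in E_{\bar z}$ the product $e'^\dagger e$ is therefore constant along $\Sigma_z$. Using the selection $\sigma(\bar z)$ near the conjugate point, (23) shows that this pairing is holomorphic in $z$ on holomorphic sections. It defines an isomorphism of framed bundles
$$E\cong E^\star,\qquad E^\star_z=\overline{E_{\bar z}}^{\,*}. \tag{24}$$

$\bigcirc$ **Recovery of the matrices.** By the result quoted in Section II, $E$ comes from a regular quadruple $(B,C,I,J)$. Take the adjoints of $M_2(\bar z)$ and $M_1(\bar z)$, and apply $(w,w',e)\mapsto(w',-w,e)$ in the middle space. This shows that the framed bundle $E^\star$ comes from $(B^\dagger,C^\dagger,-J^\dagger,I^\dagger)$. By (24) there is an invertible matrix $\Theta$ with
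$$\Theta B=B^\dagger\Theta,\qquad \Theta C=C^\dagger\Theta,\qquad \Theta I=-J^\dagger,\qquad I^\dagger\Theta=J.$$
It is unique because the action is free. The matrix $-\Theta^\dagger$ satisfies the same equations, so $\Theta=i\Gamma$ with $\Gamma$ Hermitian. Then $I=i\Gamma^{-1}J^\dagger$, and $(\Gamma,B,C,J)$ is admissible. This step used only a framed bundle with an isomorphism (24).

$\bigcirc$ **Recovery of the fields.** Let $(A^0,\Phi^0)$ be the pair (10) built from these data. For $x_0\ne0$, evaluation at $x$ turns the frame $Z$ into a matrix $g(x)$ which is holomorphic along $L_x$, and hence constant along it. At the point $(\infty,v)$ the frame $Z$ is the framing, so
$$g(x)=T_{(\infty,v)}(x,x_\infty),\qquad v=x_2/x_0. \tag{25}$$
Thus $g$ takes values in $SU(N)$ and is smooth for $x_0\ne0$.

Allowing $v=\infty$ in (25) extends $g$ continuously to the complement of the circle $x_0=x_2=0$. For $x$ on this circle, $L_x$ and $L_\infty$ share the line $\lambda=\infty$. The transport $T_z(x,x_\infty)$ is holomorphic on that line, so (25) does not depend on $v$. By the joint continuity of $T$ and the compactness of $\mathbb{RP}^1$, the map $g$ is continuous on $S^3$, and $g(x_\infty)=1$.

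Fix a finite real $z$ and $e\in E_z$. For $x\in\Sigma_z$ with $x_0\neq0$, write $e=Z\psi(x)$. By (17), $\psi$ is parallel for $(A^0,\Phi^0)$. By the definition of $E_z$, the section $g\psi$ is parallel for $(A,\Phi)$. Therefore
$$a_i^0=g^{-1}a_ig+g^{-1}\delta_ig$$
for all real $\alpha,\beta$ with $\alpha\beta=-s$. Comparing coefficients in (6) for $s\ne0$, and then using continuity, we obtain
$$\Phi^0=g^{-1}\Phi g,\qquad dg=gA^0-Ag\qquad(x_0\ne0).$$
The right side of the last equation is continuous across $x_0=0$. So $g$ is $C^1$, and by iteration it is smooth. This proves the existence statement in (b).

$\bigcirc$ **Uniqueness and topology.** The functions $1/u$ and $1/v$ are coordinates on $\mathcal I$ near $x_\infty$. Consider the null rectangle
$$(\infty,\infty)\to(u,\infty)\to(u,v)\to(\infty,v)\to(\infty,\infty).$$
The potential (10) vanishes along every side except the second. On that side we use (18) with $s=0$ and $\lambda=u$. This matrix equals $S(u,v)$, satisfies $(\partial_v+A_v)S=0$, and tends to $1$ as $v\to\infty$. The holonomy of the rectangle is thus $S(u,v)$, which is consequently an invariant of the framed soliton.

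The Taylor coefficients of $S$ at $x_\infty$ are the matrices $JC^lB^mI$. For words $w,w'$ in $B$ and $C$, we have
$$Jw[B,C]w'I=-(JwI)(Jw'I).$$
By induction on length, every $JwI$ is a universal polynomial in the Taylor coefficients. By regularity, the columns of the matrices $wI$ span $\mathbb C^k$, and the rows of the matrices $Jw$ span its dual. Hence the $JwI$ determine all linear relations among these columns, and so determine $(B,C,I,J)$ up to a change of basis. The uniqueness of $\Theta$ then fixes $\Gamma$. This completes (b).

Now choose $k$ independent columns and $k$ independent rows from these lists. In the basis formed by the columns, the data are rational functions of finitely many $JwI$. The denominators are powers of the determinant pairing the chosen rows with the chosen columns, and this stays nonzero for nearby solitons. So for fixed $n$ the class of the data depends continuously on the framed soliton. Conversely, (10) depends continuously on the data. The space of framed $n$-solitons is therefore homeomorphic to $\mathcal N_n^+$, and (21) gives (c). $\square$

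*Remark.* For $N=2$ and $n\geq1$, the constant rotations $SU(2)/\{\pm1\}$ act freely. A non-central stabilizer would split $E$ into line bundles that are trivial on $L_\infty$, hence trivial, contrary to $c_2=2n$. The unframed moduli space thus has dimension $8n-3$, which extends Ward's count of five for $n=1$.

## III′. Scattering Solutions

We now show that the three families of [6] are solitons in the present sense. Write $\gamma^\star(z)=\gamma(\bar z)^\dagger$.

Suppose that $\Psi$ is rational in $\lambda$, with $\Psi(\infty)=1$ and $\Psi(\lambda)\Psi(\bar\lambda)^\dagger=1$. Suppose that it is holomorphic and invertible outside finitely many fixed, distinct, non-real pairs $\{\mu_a,\bar\mu_a\}$. Finally, suppose that there are rational matrices $\gamma_a(\lambda,\omega)$ such that, for generic $x$,
$$\Psi\,\gamma_a|_{L_x}\ \text{ is holomorphic and invertible at }\lambda=\mu_a. \tag{26}$$
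*Then the fields determined by $\Psi$ have the form (10).*

To prove this, consider the sheaf of rational column vectors $e$ on $Q$ whose only polar curves are the lines $\lambda=\mu_a$ and $\lambda=\bar\mu_a$. We require that $\gamma_a^{-1}e$ has no pole along the first line and that $\gamma_a^\star e$ has none along the second. This is a coherent reflexive sheaf on a smooth surface, so it is a vector bundle $E$. The pairing $e'^\star e$ is regular and nondegenerate at the generic point of every curve, and hence everywhere. It is positive on $Q_{\mathbb R}$.

On the line $\omega=\infty$, the function $e^\star e$ is constant for any section $e$. A section with a zero must therefore vanish on the real circle, and so vanish identically. Hence $E$ has no summand of positive degree on this line. By the pairing it has none of negative degree either. The standard basis on $\lambda=\infty$ thus extends to a framing, and (24) holds.

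By Section III, $E$ comes from admissible data. For generic $x$, condition (26) and its adjoint say that $\Psi^{-1}$ is a frame of $E$ along $L_x$. It agrees with the framing at $\lambda=\infty$, so it equals $Z$. Equation (17) now identifies the fields, which proves the claim.

In each family, put $\zeta=\lambda-\mu$ and $d=\mu-\bar\mu$. Let $f$ and $h$ be rational functions of $\omega$, and set
$$m=(1,f),\qquad e=(-f,1)^T,\qquad \kappa=\frac{sf'}{(\mu-u)^2}+h,$$
all evaluated on $L_x$ at $\lambda=\mu$.

$\bigcirc$ **Simple poles.** At each pole the residue of $\Psi$ is a column times $m$, and $\det\Psi$ has a simple pole. So (26) holds with $\gamma=\begin{pmatrix}\zeta&-f(\omega)\\0&1\end{pmatrix}$.

$\bigcirc$ **A double pole.** Here
$$\Psi=\Big(1+\frac d\zeta\,\frac{m'^\dagger m'}{|m'|^2}\Big)\Big(1+\frac d\zeta\,\frac{m^\dagger m}{|m|^2}\Big),\qquad m'=|m|^2m-d\kappa(\bar f,-1).$$
Take
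$$\gamma=\begin{pmatrix}\zeta^2&-f(\omega)-\zeta h(\omega)\\0&1\end{pmatrix}. \tag{27}$$
Along $L_x$ its second column is $e-\zeta\kappa(1,0)^T+O(\zeta^2)$. The right factor of $\Psi$ sends this to $e-d\kappa\,m^\dagger/|m|^2+O(\zeta)$, whose leading term is annihilated by $m'$. So $\Psi\gamma$ is holomorphic at $\mu$. Its determinant is $(\lambda-\bar\mu)^2$, and (26) holds.

$\bigcirc$ **Conjugate poles.** Let $h$ denote the function written $\bar hf^2/2$ in the notation of [6]. This family is
$$\Psi=1+\frac{\xi_1m}{\lambda-\mu}+\frac{\xi_2e^\dagger}{\lambda-\bar\mu},\qquad \xi_1=\frac{d\,(|m|^2m^\dagger-d\bar\kappa e)}{|m|^4-d^2|\kappa|^2},\qquad \xi_2=\frac{d\,(d\kappa m^\dagger-|m|^2e)}{|m|^4-d^2|\kappa|^2}.$$
It is a limit of two-pole solutions with $\mu_2\to\bar\mu_1$, so $\det\Psi=1$. Substitution gives $e+|m|^2\xi_2/d-\kappa\xi_1=0$. This is condition (26) for $\gamma/\zeta$, with $\gamma$ as in (27).

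The double-pole matrix multiplied by $(\lambda-\mu)/(\lambda-\bar\mu)$ satisfies the same condition, and this scalar does not affect the fields. Hence *the two scattering families of [6] give the same fields*. Scalar factors are used in a similar way in flat spacetime [9].

Higher poles require no separate construction. In (18) they come from the Jordan blocks of $b$, and the corresponding solutions are ordinary points of the manifold $\mathcal N_n^+$. We close with two $SU(2)$ examples.

(i) Take $n=1$, $b=i$, $c=0$, $\iota=(\sqrt2,0)$ and $j=(0,\sqrt2)^T$. Then $K_1=K_2=1$ and $\tau=2(U^2+V^2+X^2+Y^2)$. On $\mathcal H$, equation (11) gives
$$-\mathrm{tr}\,\Phi^2=\frac{2}{(U^2+V^2+X^2+Y^2)^2}.$$
This is the basic soliton of [4,6]. Its integral over $\mathcal H$ is $2\pi^2$, in agreement with $\mathrm{tr}(\Pi_B\Pi_C)=\frac12$.

(ii) Time reversal acts by $u\leftrightarrow v$ and $\Phi\to-\Phi$, and it preserves (4). It replaces the holonomy $S(u,v)$ by $S(v,u)^{-1}$. By (15) and the uniqueness proved above, it acts on the data by
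$$(\Gamma,B,C,J)\mapsto(-\Gamma,C,B,J).$$
This parallels the bispectral involution of [13]. Now take
$$b=\begin{pmatrix}i&1\\0&i\end{pmatrix},\qquad c=0,\qquad \iota=j=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Since $j(b-\lambda)^{-1}\iota$ has a double pole at $\lambda=i$, so does (18). From (20),
$$K_1=\frac14\begin{pmatrix}1&i\\-i&2\end{pmatrix},\qquad K_2=\frac14\begin{pmatrix}2&i\\-i&1\end{pmatrix}.$$
The matrix $K_1K_2$ has eigenvalues $(3\pm2\sqrt2)/16$, so $C$ has the four distinct eigenvalues $\pm i(\sqrt2\pm1)/4$. For the time-reversed soliton, (18) therefore has only simple poles. The order of the poles is not invariant under the isometries of anti-de Sitter space.

## IV. Conclusions

Smoothness on the doubled spacetime, together with $\Phi=0$ at infinity, forces a solution of the Bogomolny equations to be rational. All such solutions are obtained from instanton matrices through (19), (20) and (10). Each is determined by its gauge field near one point of infinity, and its soliton number is the first integral in (12). Since (10) is even in $x$, every soliton descends to $\mathbb{RP}^3$.

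The continuation to $\mathcal H'$ cannot be dropped from the hypotheses. Darboux transformations with transcendental data [5] give infinite-dimensional families of smooth solutions on $\mathcal H$ alone, and the theorem does not classify these. It also leaves open the case where $\Phi$ has a nonzero limit at infinity.
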